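\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\I}{Im}
\newcommand{\D}{\,\mathrm d}
\newcommand{\eor}{\hfill$\square$}
\renewcommand{\qedsymbol}{$\blacksquare$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Hyper-Mahler measures via integrals over the unit interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short elementary proof is given for Zhou's theorem that
$\pi i\,m_k(1+x_1+x_2)$ is a Goncharov--Deligne period of weight $k+1$ and
level $3$, and that $\pi^2m_k(1+x_1+x_2+x_3)$ is one of weight $k+2$ and
level $2$. In each case, a real change of variables turns the generating
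function of these hyper-Mahler measures into a single integral over $(0,1)$,
whose integrand displays both the weight and the level.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a non-zero Laurent polynomial in $n$ variables, and let
$k\in\mathbb Z_{\ge0}$. Following Kurokawa--Lal\'in--Ochiai \cite{KLO}, we put
\begin{equation}
m_k(P):=\int_{[0,1]^n}\log^k\bigl|P(e^{2\pi it_1},\dots,e^{2\pi it_n})\bigr|
\D t_1\cdots\D t_n .
\end{equation}
Thus $m_1(P)$ is the logarithmic Mahler measure, and the numbers $m_k(P)$ with
$k>1$ are the higher, or hyper-, Mahler measures.

Write $\omega:=e^{2\pi i/3}$ and $\zeta_k:=\sum_{\ell>0}\ell^{-k}$. Smyth's
evaluations (see \cite[Appendix 1]{Boyd})
\begin{equation}\label{eq:Smyth}
m_1(1+x_1+x_2)=\frac{3}{2\pi}\I\Li_2(\omega),\qquad
m_1(1+x_1+x_2+x_3)=\frac{7\zeta_3}{2\pi^2}
\end{equation}
have counterparts for $k=2$, due to Borwein \textit{et al.}\
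\cite{BSWZ,BS,BBSW}. All of them can be expressed through multiple
polylogarithms
\begin{equation}\label{eq:Li}
\Li_{a_1,\dots,a_n}(z_1,\dots,z_n):=\sum_{\ell_1>\dots>\ell_n>0}
\frac{z_1^{\ell_1}\cdots z_n^{\ell_n}}{\ell_1^{a_1}\cdots\ell_n^{a_n}},
\qquad a_1,\dots,a_n\in\mathbb Z_{>0}.
\end{equation}
Let $\mu_N$ be the group of $N$-th roots of unity. The space
$\mathfrak Z_k(N)$ of Goncharov--Deligne periods of weight $k$ and level $N$ is
the $\mathbb Q$-span of the numbers \eqref{eq:Li} with $a_1+\dots+a_n=k$, all
$z_j\in\mu_N$, and $(a_1,z_1)\ne(1,1)$. By convention,
$\mathfrak Z_0(N):=\mathbb Q$. The main result of Zhou
\cite[Theorems 2.7 and 2.11]{Zhou} states that, for every $k$,
\begin{align}
\pi i\,m_k(1+x_1+x_2)&\in\mathfrak Z_{k+1}(3),\label{eq:main3}\\
\pi^2m_k(1+x_1+x_2+x_3)&\in\mathfrak Z_{k+2}(2).\label{eq:main4}
\end{align}

In this note, we prove \eqref{eq:main3} and \eqref{eq:main4} by calculus. The
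only fact about multiple polylogarithms that we quote is their standard
expression \eqref{eq:GLi} as iterated integrals. The main step is a
parametrization of the $2$-torus by one complex variable $z$, in which
\[
|1+x_1+x_2|=\frac{3\bigl|1-|z|^2\bigr|}{|1-z^3|}
\]
and the Haar measure is built from the same two factors. Cube roots of unity
are then present from the start, and sixth roots never arise.

In \S\S\ref{sub:F}--\ref{sub:G}, we recall the circular means of $|1-z|^s$ and
two rules for iterated integrals. We prove \eqref{eq:main3} in \S\ref{sub:3}
and \eqref{eq:main4} in \S\ref{sub:4}, which ends with a comparison to earlier
arguments. In \S\ref{sec:series}, we record two infinite series that come as
by-products.

\section{Single integrals for hyper-Mahler measures}

\subsection{Akatsuka's formula for circular means}\label{sub:F}

For $n\ge2$, the zeta Mahler measure
\begin{equation}\label{eq:W}
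W_n(s):=\int_{[0,1]^n}\bigl|e^{2\pi it_1}+\dots+e^{2\pi it_n}\bigr|^s
\D t_1\cdots\D t_n
\end{equation}
is, by rotation invariance, the mean of $|1+x_1+\dots+x_{n-1}|^s$ over the
torus $|x_1|=\dots=|x_{n-1}|=1$. Unless stated otherwise, $s$ is a complex
number with $|s|\le\frac12$. The inequality
\begin{equation}\label{eq:sin}
|re^{i\psi}+e^{i\phi}|\ge|\sin(\phi-\psi)|,\qquad r,\phi,\psi\in\mathbb R,
\end{equation}
shows that $W_n(-\frac12)<\infty$. Dominated convergence therefore gives
\begin{equation}\label{eq:Taylor}
W_n(s)=\sum_{k=0}^\infty m_k(1+x_1+\dots+x_{n-1})\frac{s^k}{k!}.
\end{equation}

Both $W_3$ and $W_4$ will be expressed through the circular mean
\begin{equation}
\mathsf F_s(x):=\frac1{2\pi}\int_0^{2\pi}\bigl|1-\sqrt x\,e^{i\phi}\bigr|^s\D\phi,
\qquad 0\le x<1,\ s\in\mathbb C,
\end{equation}
studied by Akatsuka \cite{Akatsuka}. By \eqref{eq:sin}, it is bounded for
$|s|\le\frac12$ and $0\le x<1$.

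\begin{lemma}[Series and Euler transformation for $\mathsf F_s$]
For all $s\in\mathbb C$ and $0\le x<1$, we have
\begin{align}
\mathsf F_s(x)&=\sum_{n=0}^\infty\binom{s/2}{n}^2x^n
=1+\sum_{n=1}^\infty\frac{s^2x^n}{4n^2}
\prod_{0<\ell<n}\Bigl(1-\frac s\ell+\frac{s^2}{4\ell^2}\Bigr),\label{eq:Fseries}\\
\mathsf F_s(x)&=(1-x)^{s+1}\mathsf F_{-s-2}(x).\label{eq:Euler}
\end{align}
\end{lemma}

\begin{proof}
Put $r=\sqrt x$ and $w=e^{i\phi}$. For \eqref{eq:Fseries}, expand
$|1-rw|^s=(1-rw)^{s/2}(1-r/w)^{s/2}$ by the binomial theorem and take the
constant term in $w$. For \eqref{eq:Euler}, substitute $w=\frac{r-v}{1-rv}$
with $|v|=1$, so that $1-rw=\frac{1-r^2}{1-rv}$ and
$|\mathrm dw|=\frac{1-r^2}{|1-rv|^2}|\mathrm dv|$.
\end{proof}

\subsection{Some standard formulae involving iterated integrals}\label{sub:G}

For $\alpha_1,\dots,\alpha_k\in\{0\}\cup\mu_N$ with $\alpha_k\neq0$, set
\begin{equation}\label{eq:G}
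G(\alpha_1,\dots,\alpha_k;t):=\int_{t>t_1>\dots>t_k>0}
\frac{\mathrm dt_1}{t_1-\alpha_1}\cdots\frac{\mathrm dt_k}{t_k-\alpha_k}.
\end{equation}
Let $\mathfrak G_k(N)$ be the $\mathbb Q$-span of these functions of
$t\in[0,1)$, with $\mathfrak G_0(N):=\mathbb Q$. Expansion in geometric series
gives the familiar identity (see \cite[Theorem 2.1]{Goncharov})
\begin{equation}\label{eq:GLi}
G(\underbrace{0,\dots,0}_{a_1-1},\beta_1,\dots,
\underbrace{0,\dots,0}_{a_n-1},\beta_n;t)
=(-1)^n\Li_{a_1,\dots,a_n}\Bigl(\frac t{\beta_1},\frac{\beta_1}{\beta_2},\dots,
\frac{\beta_{n-1}}{\beta_n}\Bigr)
\end{equation}
for $\beta_1,\dots,\beta_n\in\mu_N$. It also holds at $t=1$, with an absolutely
convergent integral, provided that the first letter of the word on the left is
not $1$. Consequently,
\begin{itemize}
\item $\mathfrak G_k(N)$ is spanned by the functions
$\Li_{a_1,\dots,a_n}(z_1t,z_2,\dots,z_n)$ with $a_1+\dots+a_n=k$ and all
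$z_j\in\mu_N$;
\item $\mathfrak Z_k(N)$ is spanned by the numbers
$G(\alpha_1,\dots,\alpha_k;1)$ with $\alpha_1\ne1$ and $\alpha_k\ne0$.
\end{itemize}
We write $[s^k]$ for the coefficient of $s^k$ in a Taylor expansion at $s=0$.

\begin{lemma}[Products, integrals and Taylor coefficients]\label{lem:rules}
Let $j,k,r\in\mathbb Z_{\ge0}$.
\begin{enumerate}
\item[(a)] We have
$\mathfrak G_j(N)\mathfrak G_k(N)\subseteq\mathfrak G_{j+k}(N)$ and
$\mathfrak Z_j(N)\mathfrak Z_k(N)\subseteq\mathfrak Z_{j+k}(N)$.
\item[(b)] Let $f\in\mathfrak G_k(N)$. If $\alpha\in\mu_N\smallsetminus\{1\}$,
or if $\alpha=0$ and $k>0$, then
\[
\int_0^1\frac{f(t)\log^rt}{t-\alpha}\D t\in\mathfrak Z_{k+r+1}(N).
\]
\item[(c)] We have $[s^k]\,\mathsf F_s(t^N)\in\mathfrak G_k(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Sort the integration variables in a product of two integrals
\eqref{eq:G}. The product becomes the sum of the integrals attached to all
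shuffles of the two words. The first (resp.\ last) letter of a shuffle is the
first (resp.\ last) letter of one of the words, so the conditions
$\alpha_1\ne1$ and $\alpha_k\ne0$ are inherited.

(b) We have
$\log^rt=(-1)^rr!\int_{1>t_1>\dots>t_r>t}\frac{\mathrm dt_1\cdots\mathrm dt_r}{t_1\cdots t_r}$.
For $f(t)=G(\alpha_1,\dots,\alpha_k;t)$, the integral in question is therefore
$(-1)^rr!\,G(0,\dots,0,\alpha,\alpha_1,\dots,\alpha_k;1)$, with $r$ zeros
before $\alpha$.

(c) The case $k=0$ is clear. For fixed $x$, the series \eqref{eq:Fseries}
converges uniformly in $|s|\le\frac12$. Multiplying out its products, we see
that for $k>0$ the coefficient $[s^k]\,\mathsf F_s(x)$ is a $\mathbb Q$-linear
combination of the functions $\Li_{a_1,\dots,a_n}(x,1,\dots,1)$ with
$a_1+\dots+a_n=k$. Since $\sum_{z\in\mu_N}z^\ell$ equals $N$ if $N\mid\ell$ and
vanishes otherwise, we have
\[
\Li_{a_1,\dots,a_n}(t^N,1,\dots,1)
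=N^{k-n}\sum_{z_1,\dots,z_n\in\mu_N}\Li_{a_1,\dots,a_n}(z_1t,z_2,\dots,z_n),
\]
which lies in $\mathfrak G_k(N)$.
\end{proof}

\subsection{Weight and level of $m_k(1+x_1+x_2)$}\label{sub:3}

Set $\mathsf Q(t):=1+t+t^2$.

\begin{proposition}[Single integral for $W_3(s)$]\label{prop:W3}
We have
\begin{equation}\label{eq:W3}
W_3(s)=\frac{3^{s+\frac32}}{2\pi}\int_0^1
\bigl(1+t^{s/2}\bigr)\frac{\mathsf F_s(t^3)}{\mathsf Q(t)^{s+1}}\D t .
\end{equation}
\end{proposition}

\begin{proof}
For $z\in\Omega:=\{z\in\mathbb C:|z|\ne1\}$ and $j\in\{0,1,2\}$, consider the
numbers of modulus one
\[
u_j:=\frac{1-\overline{\omega^jz}}{1-\omega^jz}
=\frac{(1-|z|^2)(1+\omega^jz)+\omega^{2j}(z^2-\bar z)}{1-z^3}.
\]
The second form comes from multiplying numerator and denominator by
$1+\omega^jz+\omega^{2j}z^2$. It shows that
\begin{equation}\label{eq:sum}
u_0+u_1+u_2=\frac{3(1-|z|^2)}{1-z^3},\qquad
\frac{u_0+\omega^2u_1+\omega u_2}{u_0+u_1+u_2}=z .
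\end{equation}
Define a map from $\Omega$ to the torus by
$\Phi(z):=(x_1,x_2)=(u_1/u_0,u_2/u_0)$. The first identity in \eqref{eq:sum}
evaluates $|1+x_1+x_2|$, and the second shows that $\Phi$ is injective.

To find the Jacobian of $\Phi$, note that
\[
\mathrm d\arg u_j=2\I(v_j\D z),\qquad\text{where }
v_j:=\frac{\omega^j}{1-\omega^jz}=\frac{\omega^j+z\bar\omega^j+z^2}{1-z^3}.
\]
Hence $\mathrm d\arg x_j=2\I[(v_j-v_0)\D z]$ for $j\in\{1,2\}$, and the
absolute value of the Jacobian is $8$ times the area of the triangle
$v_0v_1v_2$. This triangle is the image of the triangle with vertices
$1,\omega,\omega^2$, which has area $3\sqrt3/4$, under the real-affine map
$w\mapsto(w+z\bar w+z^2)/(1-z^3)$, which has determinant
$(1-|z|^2)/|1-z^3|^2$. With $\mathrm dA$ denoting area in the $z$-plane, we
obtain
\begin{equation}\label{eq:Jac}
|\mathrm d\arg x_1\wedge\mathrm d\arg x_2|
=6\sqrt3\,\frac{\bigl|1-|z|^2\bigr|}{|1-z^3|^2}\D A .
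\end{equation}
In particular, $\Phi$ is a diffeomorphism onto an open subset of the torus.

By \eqref{eq:sum} and \eqref{eq:Jac}, the contribution of $\Phi(\Omega)$ to
$W_3(s)$ is
\begin{equation}\label{eq:polar}
\begin{split}
&\frac{3^{s+\frac32}}{2\pi^2}\int_\Omega
\frac{\bigl|1-|z|^2\bigr|^{s+1}}{|1-z^3|^{s+2}}\D A\\
={}&\frac{3^{s+\frac32}}{2\pi^2}\int_{|z|<1}\bigl(1+|z|^s\bigr)
\frac{(1-|z|^2)^{s+1}}{|1-z^3|^{s+2}}\D A\\
={}&\frac{3^{s+\frac32}}{2\pi}\int_0^1\bigl(1+t^{s/2}\bigr)(1-t)^{s+1}
\mathsf F_{-s-2}(t^3)\D t .
\end{split}
\end{equation}
Here we have applied $z\mapsto1/z$ to the region $|z|>1$, and then set
$z=\sqrt t\,e^{i\phi}$. By \eqref{eq:Euler}, the last expression equals the
right-hand side of \eqref{eq:W3}. Its value at $s=0$ is
$\frac{3\sqrt3}{\pi}\int_0^1\frac{\mathrm dt}{\mathsf Q(t)}=1$. Thus
$\Phi(\Omega)$ has full measure in the torus, and its contribution is all of
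$W_3(s)$.
\end{proof}

\begin{remark}
The map $\Phi$ is classical. It records twice the angles subtended at $z$ by
the sides of an equilateral triangle, so its inversion is the
Snellius--Pothenot problem of surveying \cite[\S40]{Dorrie}. Ratios of finite
Fourier coefficients, like the one in \eqref{eq:sum}, are known coordinates for
the shape of a triangle \cite[\S5]{NO}. Triangles with uniformly distributed
angles are discussed in terms of shape space in \cite[\S3.6]{ES}.\eor
\end{remark}

\begin{theorem}[Zhou's theorem at level $3$]\label{thm:3}
For every $k\in\mathbb Z_{\ge0}$, we have
$\pi i\,m_k(1+x_1+x_2)\in\mathfrak Z_{k+1}(3)$.
\end{theorem}

\begin{proof}
Since $\frac{i\sqrt3}{\mathsf Q(t)}=\frac1{t-\omega}-\frac1{t-\omega^2}$, we
can rewrite \eqref{eq:W3} as
\begin{equation}\label{eq:W3'}
\pi i\,W_3(s)=\frac{3^{s+1}}2\int_0^1\bigl(1+t^{s/2}\bigr)
\frac{\mathsf F_s(t^3)}{\mathsf Q(t)^{s}}
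\Bigl(\frac1{t-\omega}-\frac1{t-\omega^2}\Bigr)\D t .
\end{equation}
The integrand is holomorphic in $s$ and is $O(t^{-1/4})$ uniformly for
$|s|\le\frac12$, so we may take Taylor coefficients under the integral sign.

We have $\log\mathsf Q(t)=G(\omega;t)+G(\omega^2;t)\in\mathfrak G_1(3)$. By
Lemma \ref{lem:rules}(a) and (c), it follows that
$[s^j]\,\mathsf F_s(t^3)\mathsf Q(t)^{-s}\in\mathfrak G_j(3)$ for all $j$.
Moreover, $[s^r](1+t^{s/2})$ is a rational multiple of $\log^rt$. By Lemma
\ref{lem:rules}(b), the coefficient of $s^k$ in the integral in \eqref{eq:W3'}
lies in $\mathfrak Z_{k+1}(3)$ for all $k$. Multiplication by $3^{s+1}/2$
preserves this property, because
$\log3=G(\omega;1)+G(\omega^2;1)\in\mathfrak Z_1(3)$. Now use
\eqref{eq:Taylor}.
\end{proof}

\begin{remark}
For $k=1$, formula \eqref{eq:W3} gives
\[
m_1(1+x_1+x_2)=\frac3\pi\int_0^1
\Bigl(\log\frac3{\mathsf Q(t)}+\frac{\log t}4\Bigr)\frac{\sqrt3\D t}{\mathsf Q(t)}.
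\]
With $2t+1=\sqrt3\cot\vartheta$, the first summand integrates to
$4\int_{\pi/6}^{\pi/3}\log(2\sin\vartheta)\D\vartheta=\I\Li_2(\omega)$. The
second integrates to $-\frac12\I\Li_2(\omega)$. This recovers the first
evaluation in \eqref{eq:Smyth}.\eor
\end{remark}

\subsection{Weight and level of $m_k(1+x_1+x_2+x_3)$}\label{sub:4}

For $m\in\mathbb Z_{>0}$ and $0\le t<1$, set
\begin{gather*}
h_m(s):=\frac1{m+s}\prod_{0<\ell<m}\Bigl(1+\frac s\ell\Bigr)^{(-1)^\ell},\qquad
\mathsf H_s(t):=\sum_{m\text{ odd}}h_m(s)\,t^m,\\
\mathsf C(s):=\frac{4^s\,\Gamma(1+\frac s2)^2}{\Gamma(1+s)}.
\end{gather*}
The coefficients $h_m(s)$ have at most polynomial growth in $m$, uniformly for
$|s|\le\frac12$.

\begin{proposition}[Single integral for $W_4(s)$]\label{prop:W4}
We have
\begin{equation}\label{eq:W4}
W_4(s)=\frac{8\,\mathsf C(s)}{\pi^2}\int_0^1
\mathsf F_s(t^2)\,\mathsf H_s(t)\frac{\mathrm dt}t .
\end{equation}
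\end{proposition}

\begin{proof}
Group the four unit vectors in \eqref{eq:W} into two pairs. The two partial
sums are independent and rotation invariant. Their lengths are distributed as
$2\sin\vartheta$ and $2\sin\varphi$, with $\vartheta$ and $\varphi$ uniform on
$(0,\frac\pi2)$. By symmetry, we may restrict to $\varphi<\vartheta$ and
double. Averaging over the angle between the partial sums, and then
substituting $\sin\varphi=t\sin\vartheta$, we get
\begin{align*}
W_4(s)&=\frac8{\pi^2}\int_0^{\pi/2}\!\!\int_0^\vartheta(2\sin\vartheta)^s\,
\mathsf F_s\Bigl(\frac{\sin^2\varphi}{\sin^2\vartheta}\Bigr)\D\varphi\D\vartheta\\
&=\frac8{\pi^2}\int_0^1\mathsf F_s(t^2)\left[\int_0^{\pi/2}
\frac{2^s\sin^{s+1}\vartheta\D\vartheta}{\sqrt{1-t^2\sin^2\vartheta}}\right]\mathrm dt .
\end{align*}
The Wallis integrals $I_m:=2^s\int_0^{\pi/2}\sin^{m+s}\vartheta\D\vartheta$
satisfy
\[
I_1=4^s\int_0^1[x(1-x)]^{s/2}\D x=\frac{\mathsf C(s)}{1+s},\qquad
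I_{m+2}=\frac{m+1+s}{m+2+s}\,I_m,
\]
by the substitution $x=\sin^2\frac\vartheta2$ and by integration by parts,
respectively. The binomial series for the square root now gives
\begin{equation}\label{eq:inner}
\int_0^{\pi/2}\frac{2^s\sin^{s+1}\vartheta\D\vartheta}{\sqrt{1-t^2\sin^2\vartheta}}
=\sum_{n=0}^\infty\frac{1\cdot3\cdots(2n-1)}{2\cdot4\cdots(2n)}I_{2n+1}t^{2n}
=\mathsf C(s)\frac{\mathsf H_s(t)}t,
\end{equation}
which proves \eqref{eq:W4}.
\end{proof}

\begin{theorem}[Zhou's theorem at level $2$]\label{thm:4}
For every $k\in\mathbb Z_{\ge0}$, we have
$\pi^2m_k(1+x_1+x_2+x_3)\in\mathfrak Z_{k+2}(2)$.
\end{theorem}

\begin{proof}
By \eqref{eq:inner}, the integrand of \eqref{eq:W4} is $O((1-t^2)^{-1/2})$
uniformly for $|s|\le\frac12$. So we may again take Taylor coefficients under
the integral sign.

In the series for $\mathsf H_s(t)$, select the odd $m$ by the factor
$\frac{1-(-1)^m}2$, and insert
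\begin{gather*}
\frac1{m+s}=\sum_{a=1}^\infty\frac{(-s)^{a-1}}{m^a},\\
\Bigl(1+\frac s\ell\Bigr)^{(-1)^\ell}
=1+\frac{1+(-1)^\ell}2\,\frac s\ell
+\frac{1-(-1)^\ell}2\sum_{a=1}^\infty\frac{(-s)^a}{\ell^a}.
\end{gather*}
After multiplying out, we see that $[s^j]\,\mathsf H_s(t)$ is a
$\mathbb Q$-linear combination of the functions
$\Li_{a_1,\dots,a_n}(\pm t,\pm1,\dots,\pm1)$ with $a_1+\dots+a_n=j+1$. Hence it
lies in $\mathfrak G_{j+1}(2)$. Lemma \ref{lem:rules}(a) and (c) give
$[s^k]\,\mathsf F_s(t^2)\mathsf H_s(t)\in\mathfrak G_{k+1}(2)$. By Lemma
\ref{lem:rules}(b), the coefficient of $s^k$ in the integral in \eqref{eq:W4}
lies in $\mathfrak Z_{k+2}(2)$ for all $k$.

Finally, the Taylor series of $\log\Gamma(1+s)$ yields
\[
\log\mathsf C(s)=-2\Li_1(-1)\,s+\sum_{j=2}^\infty\frac{2^{1-j}-1}{j}\,\zeta_j\,(-s)^j .
\]
By Lemma \ref{lem:rules}(a), we have $[s^j]\,\mathsf C(s)\in\mathfrak Z_j(2)$
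for all $j$, and so $[s^k]\,\pi^2W_4(s)\in\mathfrak Z_{k+2}(2)$. Now use
\eqref{eq:Taylor}.
\end{proof}

\begin{remark}
Both proofs are effective: for a given $k$, finitely many shuffles produce an
explicit $\mathbb Q$-linear combination of the numbers \eqref{eq:Li}. Reducing
such combinations to short ones, as done by computer in
\cite[Tables 1 and 2]{Zhou}, is a separate task that we do not repeat. The
level $6$ conclusion of \cite[Theorem 2.5]{Zhou} follows from Theorem
\ref{thm:3}, since $\mathfrak Z_{k+1}(3)\subseteq\mathfrak Z_{k+1}(6)$.\eor
\end{remark}

We end this section by relating the arguments above to earlier work.

Zhou's proof of \eqref{eq:main3} in \cite[\S2.3]{Zhou} starts from a
trigonometric integral of Borwein--Borwein--Straub--Wan \cite{BBSW}. It reaches
level $3$ through a rational substitution, a deformation of contours, and the
jumps of multiple polylogarithms across their branch cuts. The closest relative
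of \eqref{eq:W3} known to us is a single integral for $W_3(s)$ in \cite{BBSW},
which involves $\mathsf F_{-s-2}(t^2/4)$ and is deduced from a
${}_3F_2(\frac14)$ evaluation in \cite{BSWZ}. In \cite[\S3.4]{Zhou}, that
integral is used to reach level $6$. We have not met \eqref{eq:W3} in the
literature.

There are two proofs of \eqref{eq:main4} in \cite{Zhou}. The first
\cite[\S\S2.1, 2.2, 2.4]{Zhou} converts Broadhurst's Bessel integral into triple
integrals by Hankel transforms, and treats these with Brown's fibration
algorithm and logarithmic regularization. The second \cite[\S3.3]{Zhou} imports
Crandall's expression of $W_4(s)$ by two ${}_4F_3$ series (see \cite{BSWZ}) and
applies results on non-linear Euler sums. None of these tools is needed here.
All our iterated integrals converge, run along a real interval, and have
constant letters.

Several of our ingredients are borrowed. The expansion of $\mathsf F_s$ in
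multiple polylogarithms is due to Akatsuka \cite{Akatsuka}, and also appears in
\cite{BBSW}. Lal\'in--Lechasseur \cite{LL} integrated it against explicit
kernels to compute the hyper-Mahler measures of a different family. Splitting a
random walk into two shorter ones, as in Proposition \ref{prop:W4}, is a
standard device \cite{BSW,SZ}.

\section{Two infinite series for zeta Mahler measures}\label{sec:series}

The single integrals above can also be evaluated term by term. Let
$\mathrm B(a,b):=\Gamma(a)\Gamma(b)/\Gamma(a+b)$.

\begin{corollary}[Series for $W_3(s)$ and $W_4(s)$]
For $s\in[-\frac12,\frac12]$, we have
\begin{align}
W_3(s)&=\frac{3^{s+\frac32}}{2\pi}\sum_{n=0}^\infty\binom{n+\frac s2}{n}^2
\Bigl[\mathrm B(3n+1,s+2)+\mathrm B\bigl(3n+1+\tfrac s2,s+2\bigr)\Bigr],\\
W_4(s)&=\frac{8\,\mathsf C(s)}{\pi^2}\sum_{n=0}^\infty\ \sum_{m\text{ odd}}
\binom{s/2}{n}^2\frac{h_m(s)}{m+2n}.
\end{align}
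\end{corollary}

\begin{proof}
Insert \eqref{eq:Fseries} into the last line of \eqref{eq:polar} and into
\eqref{eq:W4}, noting that $\binom{-1-s/2}{n}=(-1)^n\binom{n+s/2}{n}$. All
terms are non-negative, so summation and integration commute.
\end{proof}

\begin{remark}
At $s=0$, these series reduce to the classical sums
$\sum_{n\ge0}\frac1{(3n+1)(3n+2)}=\frac{\pi}{3\sqrt3}$ and
$\sum_{n\ge0}\frac1{(2n+1)^2}=\frac{\pi^2}8$, which correspond to the case
$k=0$ of Theorems \ref{thm:3} and \ref{thm:4}.\eor
\end{remark}

\end{document}
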